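# The sharp region of decay for small solutions of the Hamiltonian $abcd$ Boussinesq system

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all $a,c<0$ and $b=d>0$, we determine the velocities at which arbitrarily small solutions of the one-dimensional $abcd$ system can carry energy. They form exactly the closure $V$ of the set of linear group velocities. A solution of size $\varepsilon$ tends to zero in the energy norm on the whole region $\operatorname{dist}(x/t,V)\ge C\varepsilon$. Conversely, every open cone whose velocities meet $V$ asymptotically contains all the energy of some arbitrarily small nonzero solution. As a consequence, we obtain an explicit necessary and sufficient condition on the parameters for integrated local energy decay.

## 1. Introduction

Consider the system of Bona, Chen and Saut [1]:
$$
(1-b\partial_x^2)\eta_t+(au_{xx}+u+u\eta)_x=0,\qquad
(1-d\partial_x^2)u_t+(c\eta_{xx}+\eta+\tfrac12u^2)_x=0,
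$$
with $a,c<0$ and $b=d>0$. Put $\alpha=-a/b$, $\gamma=-c/b$, $\Lambda_\beta=1-\beta\partial_x^2$ and $\Lambda=\Lambda_1$. Rescaling $t$ and $x$ by $\sqrt b$ preserves velocities and gives
$$
\Lambda\eta_t+(\Lambda_\alpha u+u\eta)_x=0,\qquad
\Lambda u_t+(\Lambda_\gamma\eta+\tfrac12u^2)_x=0. \tag{1}
$$
We allow all $\alpha,\gamma>0$. The *physical* parameters, those of water waves without surface tension, satisfy $\alpha+\gamma=2-\frac1{3b}$.

For $U=(\eta,u)$ write
$$
\|U\|_\Omega^2=\int_\Omega(\eta^2+\gamma\eta_x^2+u^2+\alpha u_x^2)\,dx,\qquad \|U\|=\|U\|_{\mathbb R}.
$$
System (1) is locally well posed in $H^1\times H^1$ and conserves $\|U\|^2+\int u^2\eta$; see [1]. Hence small solutions are global, with $\frac12\|U(0)\|\le\|U(t)\|\le2\|U(0)\|$.

With $p_\beta=1+\beta\xi^2$ and $p=p_1$, the phase speed and dispersion relation are
$$
\sigma(\xi)=\frac{\sqrt{p_\alpha p_\gamma}}{p},\qquad \omega(\xi)=\xi\sigma(\xi).
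$$
The closure of the set of group velocities $\pm\omega'(\xi)$ is
$$
V=\{v:\ v_-\le|v|\le v_+\},\qquad v_-=\inf|\omega'|,\quad v_+=\sup|\omega'|.
$$

### Previous results

The following results concern physical parameters. Let $J_v(t)=\{|x-vt|<t/\log^2t\}$.

Kwak, Muñoz, Poblete and Pozo [2] proved that small solutions satisfy $\|U(t)\|_{J_0(t)}\to0$, and that their local energy is integrable in time, provided $8\alpha\gamma+3(\alpha+\gamma)>2$.

To my knowledge, the best subsequent results for (1) are those of Kwak and Muñoz [3]. They enlarged the parameter range by piecewise quadratic sufficient conditions. They also treated some moving windows $J_v(t)$ and some exterior regions. For $a=c$ they obtained decay:

- on $J_0(t)$, if $b>\frac3{16}$;
- on $J_v(t)$, if $|v|<1-\frac2{9b}$;
- on $|x|>vt$, if $v>\max\Big\{1,\frac{2(b-1/6)(b-1/8)}{b(b-1/12)}\Big\}$.

They noted that the group velocity has a zero when $b\le\frac3{16}$, and described the decay region and the region filled by linear waves as approximately dual. The zones between these regions were left open. The conditions of [3] are also those used in the extension to uneven bottoms [4]. See [5] for radial solutions in two dimensions.

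### New results

**Theorem 1 (decay).** For all $\alpha,\gamma>0$ there are $\varepsilon_0,C>0$ such that every solution with $0<\varepsilon=\|U(0)\|\le\varepsilon_0$ has the following properties.

(a) As $t\to\pm\infty$,
$$
\|U(t)\|_{\{x:\ \operatorname{dist}(x/t,V)\ge C\varepsilon\}}\longrightarrow0.
$$

(b) If $C\varepsilon\le\delta\le1$ and $\operatorname{dist}(v,V)\ge\delta$, then for every $x_0$,
$$
\int_{\mathbb R}\|U(t)\|^2_{\{|x-x_0-vt|<1\}}\,dt\le C\delta^{-2}\varepsilon^2.
$$

(c) If $\alpha+\gamma<2$, as holds for all physical parameters, then $v_+=1$ and
$$
\|U(t)\|_{\{|x|\ge(1+C\varepsilon^{4/3})|t|\}}\longrightarrow0.
$$

**Theorem 2 (optimality).** Let $\alpha,\gamma>0$.

(a) For every open interval $J$ meeting $V$, there are arbitrarily small nonzero solutions with $\|U(t)\|_{\mathbb R\setminus tJ}\to0$ as $t\to+\infty$.

(b) If $\inf\omega'<0$, there are arbitrarily small solutions with $\int_0^\infty\|U(t)\|^2_{(-1,1)}dt=\infty$.

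(c) If $\alpha+\gamma<2$, the exponent $4/3$ in Theorem 1(c) cannot be increased.

**Corollary 3.** For $v\in\mathbb R$, the following are equivalent.

1. $v\notin V$.
2. For some $\delta>0$, all sufficiently small solutions satisfy $\|U(t)\|_{\{|x-vt|<\delta t\}}\to0$ as $t\to+\infty$.
3. For some $C$, all sufficiently small solutions satisfy $\int_0^\infty\|U(t)\|^2_{\{|x-vt|<1\}}dt\le C\|U(0)\|^2$.

For $v=0$, these hold if and only if
$$
\alpha+\gamma\ge\tfrac12\qquad\text{or}\qquad
27\alpha\gamma(1-\alpha)^2(1-\gamma)^2>(1-2\alpha-2\gamma+3\alpha\gamma)^3. \tag{2}
$$

These statements improve [2, 3] in four ways.

- Windows of width $t/\log^2t$ are replaced by full cones.
- The speeds are exact. For physical $a=c$ one has $v_-=\max\{0,1-\frac3{16b}\}$ and $v_+=1$, which fills the open zones of [3].
- The parameter condition is exact, and includes every physical system with $b\ge\frac29$. For example, when $\gamma=\frac12$, [2] requires $\alpha>\frac1{14}$ and [3] requires $\alpha>\frac2{43}$, whereas (2) holds for all $\alpha>0$.
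- Optimality is proved for the nonlinear system, by constructing solutions with prescribed modified scattering behaviour (Theorem 7).

When (2) fails, I do not decide whether every small solution still tends to zero on bounded intervals at some slower rate.

### Methods and credit

The localized momentum and its correction by terms such as $\eta u_x$ come from [2]. Localized monotonicity goes back to Martel and Merle [6]. Here we use a nonlocal correction that makes the momentum flux exactly diagonal, with symbol $\omega'/\sigma$, in the spirit of Mourre's positive commutators. Averaging over velocities then gives cones.

For the converse, a dispersive wave has amplitude $t^{-1/2}$, so the basic energy estimate allows errors to grow like $e^{C\sqrt t}$. We beat this growth with an approximate solution whose error is $O(e^{-t^{4/7}})$. The construction combines classical tools: a logarithmic phase correction as in Ozawa [7], Nagumo norms, and truncation of a Gevrey series at a high order.

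From now on $c$ and $C$ denote positive constants.

## 2. The dispersion relation

Logarithmic differentiation gives
$$
\frac{\omega'}\sigma=\frac2p-1+\frac{\alpha\xi^2}{p_\alpha}+\frac{\gamma\xi^2}{p_\gamma}
=\frac{\Pi(\xi^2)}{p\,p_\alpha p_\gamma}, \tag{3}
$$
where
$$
\Pi(\mu)=\alpha\gamma\mu^3+3\alpha\gamma\mu^2+(2\alpha+2\gamma-1)\mu+1.
$$
Note that $\omega'(0)=1$ and $\omega'(\infty)=\sigma(\infty)=\sqrt{\alpha\gamma}$.

Call $k_0>0$ **regular** if
$$
\omega''(k_0)\ne0,\qquad \omega'(k_0)\ne\pm1,\qquad \sigma(mk_0)\ne\sigma(k_0)\quad(m=2,3,\dots,\infty).
$$

**Lemma 4.**

(i) $0\notin V$ if and only if (2) holds.

(ii) If $\alpha+\gamma<2$, then $\sigma$ is strictly decreasing on $[0,\infty]$ and $|\omega'|\le\sigma\le1-c\xi^2/p$.

(iii) Unless $\alpha=\gamma=1$, all but countably many $k_0>0$ are regular.

(iv) If $\inf\omega'<0$, then $\omega'$ has a regular zero.

*Proof.* (i) We need $\Pi>0$ on $[0,\infty)$. This is clear if $\alpha+\gamma\ge\frac12$. Otherwise put $z=1+\mu$ and $\kappa=1-2\alpha-2\gamma+3\alpha\gamma$, so that
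$$
\Pi=\alpha\gamma z^3-\kappa z+2(1-\alpha)(1-\gamma).
$$
The minimum occurs at $z=\sqrt{\kappa/(3\alpha\gamma)}>1$. It is positive exactly when the second inequality in (2) holds.

(ii) With $\varrho(\xi)=\xi^2/p\in[0,1]$, we have
$$
\sigma^2=f(\varrho):=1+(\alpha+\gamma-2)\varrho+(\alpha-1)(\gamma-1)\varrho^2.
$$
Both $f'(0)=\alpha+\gamma-2$ and $f'(1)=2\alpha\gamma-\alpha-\gamma$ are negative, so $f'\le-c$ on $[0,1]$. This gives the claims about $\sigma$, and also $\omega'=\sigma+\xi\sigma'\le\sigma$. By (3), $\omega'>-\sigma$.

(iii) The function $f$ is nonconstant, so the analytic function $\omega'$ is nonconstant. Also, $\sigma(mk)=\sigma(k)$ means
$$
\alpha+\gamma-2+(\alpha-1)(\gamma-1)\big(\varrho(k)+\varrho(mk)\big)=0.
$$
For each $m$, this has at most one solution $k>0$.

(iv) The cubic $\Pi$ has one negative root and two distinct positive roots, so all its roots are simple. Moreover $\alpha+\gamma<\frac12$, so (ii) applies. ∎

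## 3. Proof of Theorem 1

The system is invariant under $(t,x)\mapsto(-t,-x)$ and under $(x,u)\mapsto(-x,-u)$. It therefore suffices to consider $t\to+\infty$ and, in the exterior region, positive velocities. The identities below are computed for smooth solutions. Their integrated forms extend to $H^1\times H^1$ by density.

### 3.1. Fluxes

Set $F=\Lambda^{-1}(\Lambda_\alpha u+u\eta)$ and $G=\Lambda^{-1}(\Lambda_\gamma\eta+\frac12u^2)$, so that $\eta_t=-F_x$ and $u_t=-G_x$. Define
$$
\begin{aligned}
e&=\tfrac12(\eta^2+\gamma\eta_x^2+u^2+\alpha u_x^2+u^2\eta),\\
q&=FG-F_xG_x+\alpha u_xG_x+\gamma\eta_xF_x,\\
\mu&=u\eta+u_x\eta_x,\\
\Phi&=uF+\eta G+\tfrac12(\alpha u_x^2+\gamma\eta_x^2-u^2-\eta^2-u^2\eta).
\end{aligned}
$$
Direct differentiation gives the conservation laws
$$
e_t+q_x=0,\qquad \mu_t+\Phi_x=0.
$$
For small solutions, $e$ is pointwise comparable to $|U|^2+|U_x|^2$.

Our correction is
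$$
h=\eta\,Ru,\qquad R=\frac{\alpha-\gamma}2\,\Lambda\Lambda_\alpha^{-1}\Lambda_\gamma^{-1}\partial_x.
$$
The corrected flux is
$$
\Psi=\Phi+h_t=\Phi-F_xRu-\eta RG_x.
$$

A subscript $2$ denotes the quadratic part of a density. Using the unitary Fourier transform, put $z_\pm=\frac12(\sqrt{p_\gamma}\,\hat\eta\pm\sqrt{p_\alpha}\,\hat u)$.

**Lemma 5.** We have
$$
\begin{aligned}
\int e_2\,dx&=\int(|z_+|^2+|z_-|^2)\,d\xi,&
\int q_2\,dx&=\int\omega'(|z_+|^2-|z_-|^2)\,d\xi,\\
\int\mu_2\,dx&=\int\frac1\sigma(|z_+|^2-|z_-|^2)\,d\xi,&
\int\Psi_2\,dx&=\int\frac{\omega'}\sigma(|z_+|^2+|z_-|^2)\,d\xi.
\end{aligned}
$$

*Proof.* Note that
$$
|z_+|^2+|z_-|^2=\tfrac12(p_\gamma|\hat\eta|^2+p_\alpha|\hat u|^2),\qquad
|z_+|^2-|z_-|^2=\sqrt{p_\alpha p_\gamma}\,\operatorname{Re}(\hat\eta\overline{\hat u}).
$$
This gives the formulas for $e_2$ and $\mu_2$. By (3), the coefficient of $\operatorname{Re}(\hat\eta\overline{\hat u})$ in $\int q_2$ is
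$$
\frac{p_\alpha p_\gamma}p\Big(\frac{1-\xi^2}p+\frac{\alpha\xi^2}{p_\alpha}+\frac{\gamma\xi^2}{p_\gamma}\Big)=\sqrt{p_\alpha p_\gamma}\,\omega'.
$$
The coefficient of $p_\alpha|\hat u|^2$ in $\int\Phi_2$ is $\frac1p-\frac12+\frac{\alpha\xi^2}{p_\alpha}$. The correction adds
$$
-\frac{(\alpha-\gamma)\xi^2}{2p_\alpha p_\gamma}=\frac12\Big(\frac{\gamma\xi^2}{p_\gamma}-\frac{\alpha\xi^2}{p_\alpha}\Big),
$$
and the sum is $\omega'/(2\sigma)$. The coefficient of $p_\gamma|\hat\eta|^2$ is obtained by exchanging $\alpha$ and $\gamma$. ∎

### 3.2. Localization

**Lemma 6.** Let $w$ be a translate of $\operatorname{sech}(x/\lambda)$, with $\lambda$ sufficiently large. Suppose $\|U\|\le2\varepsilon\le1$, and put $W=wU$. For each density $D\in\{e,q,\mu,\Psi,h\}$,
$$
\Big|\int w^2D[U]-\int D_2[W]\Big|\le C\big(\lambda^{-1}\|W\|^2+\varepsilon\|W\|\,\|W\|_{L^\infty}\big),
$$
and $\int w^2|D[U]|\le C\|W\|^2$.

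*Proof.* Each density is a finite sum of products of two factors $Tf$. Here $f$ is one of $\eta,u,\eta_x,u_x,u\eta,u^2$, and $T$ is a multiple of the identity plus convolution with an exponentially decaying kernel.

Since $|w(x)/w(y)-1|\le e^{|x-y|/\lambda}-1$, Young's inequality gives
$$
\|wTf-T(wf)\|_{L^2}\le C\lambda^{-1}\|wf\|_{L^2}.
$$
Also $|w'|\le w/\lambda$. Thus $w$ times a linear factor equals the same factor evaluated at $W$, up to an $L^2$ error $C\lambda^{-1}\|W\|$. For a quadratic factor,
$$
\|wTf\|_{L^2}\le C\|wf\|_{L^2}\le C\varepsilon\|W\|_{L^\infty}.
$$
Cauchy–Schwarz and $\|W\|_{L^\infty}\le C\|W\|$ finish the proof. ∎

### 3.3. Proof of (b)

Let $C_0$ be large, let $C_0\varepsilon\le\delta\le1$, and put $\lambda=C_0/\delta$. Set $\varphi(x)=\lambda(1+\tanh(x/\lambda))$ and $w(x)=\operatorname{sech}(x/\lambda)$, so that $\varphi'=w^2$. Evaluate both weights at $x-x_0-vt$, and define
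$$
\mathcal H=\int(\varphi\mu+w^2h),\qquad \mathcal E_v=\int\varphi e.
$$
Both are $O(\lambda\varepsilon^2)$, and
$$
\mathcal H'=\int w^2(\Psi-v\mu)-v\int(w^2)_xh,\qquad
\mathcal E_v'=\int w^2(q-ve). \tag{4}
$$
Below, $z_\pm$ are computed from $W=wU$.

If $|v|\le v_--\delta$, then $\omega'\ge v_-$ everywhere. Lemmas 5 and 6 give
$$
\mathcal H'\ge\int\frac{(\omega'-v)|z_+|^2+(\omega'+v)|z_-|^2}{\sigma}\,d\xi-C(\lambda^{-1}+\varepsilon)\|W\|^2\ge c\delta\|W\|^2.
$$

If $v\ge v_++\delta$, they give
$$
\begin{aligned}
-\mathcal E_v'\ge{}&\int(v-|\omega'|)(|z_+|^2+|z_-|^2)\,d\xi\\
&-C(1+v)\big(\lambda^{-1}\|W\|^2+\varepsilon\|W\|\|W\|_{L^\infty}\big).
\end{aligned} \tag{5}
$$
This is at least $c\delta\|W\|^2$, because $v-v_+\ge c\delta(1+v)$.

Integrating in time, we obtain in both cases
$$
\int_{\mathbb R}\|W(t)\|^2dt\le C\delta^{-2}\varepsilon^2, \tag{6}
$$
uniformly in $v$ and $x_0$. This proves (b).

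### 3.4. Proof of (a)

Take $\delta=C_0\varepsilon$.

*Interior region.* Suppose $v_1=v_--\delta>0$, and take $x_0=0$. By (4), Lemma 6 and (6), the derivatives $\mathcal E_{\pm v_1}'$ are integrable in time. Hence the nonnegative function
$$
\Delta(t)=\mathcal E_{-v_1}(t)-\mathcal E_{v_1}(t)=t\int_{-v_1}^{v_1}\!\int w^2(x-vt)\,e(t,x)\,dx\,dv
$$
has a limit as $t\to\infty$. Integrating (6) in $v$ shows that $\int_1^\infty\Delta(t)\,dt/t<\infty$, so the limit is zero. For $|x|\le v_1t$,
$$
\varphi(x+v_1t)-\varphi(x-v_1t)\ge\lambda\tanh(v_1t/\lambda).
$$
Therefore $\|U(t)\|_{\{|x|\le v_1t\}}\to0$.

*Exterior region.* Let $v=v_++\delta$. Then $\mathcal E_v$ is nonincreasing for every $x_0$. Choosing $x_0=\delta T$ gives
$$
\|U(T)\|^2_{\{x\ge(v+\delta)T\}}\le\frac C\lambda\int\varphi(x-\delta T)\,e(0,x)\,dx\longrightarrow0 \tag{7}
$$
as $T\to\infty$. This proves (a).

### 3.5. Proof of (c)

By Lemma 4(ii), $v_+=1$. Take $\delta=C_0\varepsilon^{4/3}$, $\lambda=C_0/\delta$ and $v=1+\delta$. By the same lemma, the integral in (5) is at least $c(\delta\|W\|^2+\|W_x\|_{L^2}^2)$. On the other hand, for any $\kappa>0$,
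$$
\varepsilon\|W\|\|W\|_{L^\infty}\le C\varepsilon\|W\|^{3/2}\|W_x\|_{L^2}^{1/2}
\le\kappa\|W_x\|_{L^2}^2+C_\kappa\varepsilon^{4/3}\|W\|^2.
$$
Choose $\kappa$ small and then $C_0$ large. Then $\mathcal E_v'\le0$, and (7) applies. ∎

## 4. Solutions with prescribed asymptotics

Write (1) as
$$
\mathcal LU+\partial_xB(U,U)=0,\qquad \mathcal L=\Lambda\partial_t+S_0\partial_x+S_1\partial_x^3.
$$
Here $B$ is the symmetric bilinear map with $B(U,U)=(u\eta,\frac12u^2)$, and
$$
S(\xi):=S_0-\xi^2S_1=\begin{pmatrix}0&p_\alpha\\p_\gamma&0\end{pmatrix}.
$$
The eigenvalue $p\sigma$ of $S$ has right and left eigenvectors
$$
\mathbf r=(p_\alpha^{1/2},p_\gamma^{1/2})^T,\qquad
\mathbf r^*=\tfrac12(p_\alpha^{-1/2},p_\gamma^{-1/2}),\qquad \mathbf r^*\mathbf r=1.
$$

Fix a regular $k_0$. On a sufficiently small open interval $I\ni\omega'(k_0)$, let $k(y)>0$ be the analytic inverse of $\omega'$ near $k_0$. Put $\psi(y)=yk(y)-\omega(k(y))$, so that $\psi'=k$. In this section, symbols written without an argument are evaluated at $k(y)$.

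**Theorem 7.** Let $A_0\in C_c^\infty(I)$ be real and of Gevrey order less than $7/6$. Let $g$ be given by (12) below. There is a solution of (1), defined for large $t$, such that
$$
U(t,x)=\frac2{\sqrt t}A_0(y)\cos\big(t\psi(y)+g(y)\log t\big)\,\mathbf r+\widetilde U(t,x),\qquad y=\frac xt,
$$
with $\|\widetilde U(t)\|=O(t^{-1/2})$ and $\|\widetilde U(t)\|_{L^\infty}=O(t^{-1})$.

Constants in the proof may depend on $A_0$.

### 4.1. Profile equations

Let $\Sigma=\operatorname{supp}A_0$. A *profile* is a finite sum
$$
f(\tau,y,\theta)=\sum_{l\ge0,\ m\in\mathbb Z}f_{l,m}(y)\tau^le^{im\theta},\qquad y\in\mathbb R,
$$
with $f_{l,m}$ supported in $\Sigma$ for $m\ne0$. Write $[f]_m$ for the coefficient of $e^{im\theta}$. A profile represents a function of $(t,x)$ through
$$
\tau=\log t,\qquad y=x/t,\qquad\theta=t\psi(y)+g(y)\tau.
$$
On $t^{-\nu}f$, the derivatives act as
$$
\partial_x=k\partial_\theta+t^{-1}X,\qquad
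\partial_t=-\omega\partial_\theta+t^{-1}(\partial_\tau-\nu+g\partial_\theta-yX),
$$
where $X=\partial_y+\tau g'\partial_\theta$. Thus
$$
\mathcal L(t^{-\nu}f)=\sum_{d=0}^3t^{-\nu-d}L_df,
$$
where the dependence of $L_d$ on $\nu$ is suppressed. Each term of $L_d$ has at most three factors from $\partial_\theta,\partial_y,\partial_\tau-\nu$. At most $d$ of these differ from $\partial_\theta$, and the coefficient has degree at most $d$ in $\tau$.

We seek a formal solution
$$
\sum_{j\ge0}\big(t^{-j-1/2}P_j+t^{-j-1}Q_j\big) \tag{8}
$$
with real profiles. The profile $P_j$ has odd harmonics $|m|\le2j+1$, and $Q_j$ has even harmonics $|m|\le2j+2$. Both have degree at most $2j$ in $\tau$. Terms with negative index are zero. Put
$$
B_j^o=2\sum_{l+l'=j-1}B(P_l,Q_{l'}),\qquad
B_j^e=\sum_{l+l'=j}B(P_l,P_{l'})+\sum_{l+l'=j-1}B(Q_l,Q_{l'}).
$$
The equations to be solved are $O_j=E_j=0$, where
$$
\begin{aligned}
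O_j&=\sum_{d=0}^3L_dP_{j-d}+k\partial_\theta B_j^o+XB_{j-1}^o,\\
E_j&=\sum_{d=0}^3L_dQ_{j-d}+k\partial_\theta B_j^e+XB_{j-1}^e.
\end{aligned}
$$

**Harmonics $|m|\ge2$.** On the $m$th harmonic, $L_0$ is multiplication by $imkM_m$, where
$$
M_m=S(mk)-\sigma(k)p(mk),\qquad \det M_m=p(mk)^2\big(\sigma(k)^2-\sigma(mk)^2\big).
$$
The matrix $m^{-2}M_m$ is affine in $m^{-2}$. By regularity, it is invertible at $k_0$ for $2\le|m|\le\infty$. After shrinking $I$, compactness shows that the matrices $m^2M_m^{-1}$ are uniformly bounded and holomorphic on a complex neighbourhood of $\bar I$. We also arrange $\pm1\notin\bar I$.

**The first harmonic.** We have $M_1\mathbf r=0$, $\mathbf r^*M_1=0$, and $M_1=-2p\sigma$ on $\ker\mathbf r^*$. For scalar $A(\tau,y)$ and $\nu=j+\frac12$, we claim that
$$
\mathbf r^*\big[L_1(A\mathbf re^{i\theta})\big]_1=p\,(\partial_\tau-j+ig)A. \tag{9}
$$
Set $\Gamma(\xi)=\xi S(\xi)-p(\xi)\omega(\xi)$. On the first harmonic, for any polynomial $f$,
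$$
f(-i\partial_x)=f(k)-it^{-1}\big(f'(k)X+\tfrac12k'f''(k)\big)+O(t^{-2}).
$$
Using $\omega'(k)=y$ and $\omega''(k)k'=1$, we find on this harmonic
$$
L_1=p(\partial_\tau-\nu+\tfrac12+ig)+\Gamma'(k)X+\tfrac12k'\Gamma''(k).
$$
Differentiate $\Gamma\mathbf r=0$ once and twice in $\xi$, and use $\mathbf r^*\Gamma=0$. This gives $\mathbf r^*\Gamma'\mathbf r=0$ and $\mathbf r^*(\Gamma''\mathbf r+2\Gamma'\partial_\xi\mathbf r)=0$, which prove (9).

**The zero harmonic.** Since $\mathcal L=(\partial_t+S_0\partial_x)\Lambda+(S_0+S_1)\partial_x^3$, the equation $[E_{j+1}]_0=0$ reads
$$
T_j\big[Q_j-\partial_y^2Q_{j-2}\big]_0+(S_0+S_1)\partial_y^3[Q_{j-2}]_0+\partial_y[B_j^e]_0=0, \tag{10}
$$
where $T_j=\partial_\tau-j-1+(S_0-y)\partial_y$. On the $\pm1$ eigenspace of $S_0$, a right inverse of $T_j$ is
$$
\mathcal R_jf(\tau,y)=-\int_0^\infty e^{-(j+1)z}f\big(\tau+z,\ \pm1+(y\mp1)e^{-z}\big)\,dz. \tag{11}
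$$

### 4.2. Solving the recursion

At step $j$, we choose $P_j,Q_j$ so that
$$
O_j=0,\qquad E_j=0,\qquad [E_{j+1}]_0=0,\qquad \mathbf r^*[O_{j+1}]_1=0.
$$
The last two expressions do not involve $P_{j+1}$ or $Q_{j+1}$. They are the solvability conditions for the next step.

**Step $0$.** Put
$$
\mathbf b=B(\mathbf r,\mathbf r),\qquad \mathbf q_0=-2(S_0-y)^{-1}\mathbf b,\qquad\mathbf q_2=-M_2^{-1}\mathbf b,
$$
and take
$$
P_0=2A_0\mathbf r\cos\theta,\qquad Q_0=A_0^2(\mathbf q_0+2\mathbf q_2\cos2\theta).
$$
Then $O_0=E_0=0$. Equation (10) holds because its left side is $\partial_y\big((S_0-y)[Q_0]_0+2A_0^2\mathbf b\big)$. By (9), the last condition holds with the real function
$$
g=-\frac{2k}p\,A_0^2\,\mathbf r^*B(\mathbf r,\mathbf q_0+\mathbf q_2). \tag{12}
$$

**Step $j\ge1$.** Let $P_j^\circ$ be the solution of $O_j=0$ with $\mathbf r^*[P_j^\circ]_1=0$. It exists by the previous step. With $P_j=P_j^\circ$, determine the nonzero harmonics of $Q_j^\circ$ from $E_j=0$, and its zero harmonic from (10) and (11).

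For any complex scalar $A(\tau,y)$ supported in $y\in\Sigma$, the first three conditions are then satisfied by
$$
\begin{aligned}
P_j&=P_j^\circ+2\operatorname{Re}(Ae^{i\theta})\mathbf r,\\
Q_j&=Q_j^\circ+4A_0\operatorname{Re}(Ae^{2i\theta})\mathbf q_2-4\mathcal R_j\partial_y(A_0\mathbf b\operatorname{Re}A).
\end{aligned} \tag{13}
$$
Let $-pF_j$ be the value of $\mathbf r^*[O_{j+1}]_1$ at $A=0$. By (9), the terms depending on $A$ are
$$
p(\partial_\tau-j+ig)A+2ikA_0\,\mathbf r^*B\Big(\mathbf r,\ A_0A\mathbf q_0+A_0(\bar A+2A)\mathbf q_2-4\mathcal R_j\partial_y(A_0\mathbf b\operatorname{Re}A)\Big).
$$
Substituting (12), the last condition becomes
$$
(\partial_\tau-j)A+i\mathcal W_j(\operatorname{Re}A)=F_j,
$$
where
$$
\mathcal W_jf=\frac{2k}pA_0\,\mathbf r^*B\big(\mathbf r,\ 2A_0f\mathbf q_2-4\mathcal R_j\partial_y(A_0f\mathbf b)\big).
$$
The operator $\mathcal W_j$ is real, so this equation is triangular. Since $\partial_\tau-j$ is invertible on polynomials in $\tau$, its solution is
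$$
\operatorname{Re}A=(\partial_\tau-j)^{-1}\operatorname{Re}F_j,\qquad
\operatorname{Im}A=(\partial_\tau-j)^{-1}\big(\operatorname{Im}F_j-\mathcal W_j\operatorname{Re}A\big). \tag{14}
$$

The conditions on supports and harmonics are preserved. So is the degree bound: $L_d$ raises the degree by at most $d$, $X$ raises it by at most one, and the inverses do not raise it. Thus $P_j^\circ$ has degree at most $2j-1$, and $Q_j^\circ,F_j,A$ have degree at most $2j$.

### 4.3. Growth of the coefficients

Let $s=7/6$. With the Fourier transform taken in $y$, define
$$
\|f\|_{(\rho)}=\sum_{l,m}4^l\big\|e^{\rho|\zeta|^{1/s}}\hat f_{l,m}(\zeta)\big\|_{L^1\cap L^2},\qquad
|f|_n=\sup_{0\le\rho<1}(1-\rho)^{sn}\|f\|_{(\rho)}.
$$
We use three groups of estimates.

First,
$$
|f|_{n+1}\le|f|_n,\qquad |f_1f_2|_{n+n'}\le C|f_1|_n|f_2|_{n'},\qquad |\partial_yf|_{n+1}\le C(n+1)^s|f|_n. \tag{15}
$$
The product bound follows from Young's inequality and subadditivity of $|\zeta|^{1/s}$. For the derivative bound, use $\|\partial_yf\|_{(\rho)}\le C(\rho'-\rho)^{-s}\|f\|_{(\rho')}$ with $\rho'=\rho+\frac{1-\rho}{n+2}$.

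Second, $A_0$, $g$ and their derivatives have finite $\|\cdot\|_{(1)}$ norm, because their Gevrey order is less than $s$. The analytic coefficients above act boundedly on profiles supported in $\Sigma$. Indeed, we may multiply them by a fixed cutoff of Gevrey order less than $s$, supported in $I$ and equal to one near $\Sigma$. By Cauchy's estimates, this applies uniformly to $m^2M_m^{-1}$. Hence inverting $L_0$ gains a factor $C|m|^{-3}$, which absorbs all $\theta$ derivatives in $O_j$ and $E_j$.

Third, for $j\ge1$ and profiles of degree at most $2j$,
$$
|\partial_\tau f|_n\le\tfrac j2|f|_n,\qquad
|(\partial_\tau-j)^{-1}f|_n+|\mathcal R_jf|_n\le\tfrac Cj|f|_n. \tag{16}
$$
The first bound is immediate, and a Neumann series handles $(\partial_\tau-j)^{-1}$. In (11), translation in $\tau$ costs at most $e^{jz/2}$. The dilation in $y$ lowers frequencies and costs at most $e^{z/2}$. Integration in $z$ gives the bound for $\mathcal R_j$.

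**Lemma 8.** Put $n_0=0$, $n_j=10j-5$ for $j\ge1$, and $a_j=|P_j|_{n_j}+|Q_j|_{n_j}$. There is $K\ge1$ such that
$$
a_j\le K^j(j!)^{3/2}\qquad(j\ge1).
$$

*Proof.* Clearly $a_0<\infty$. Fix $j\ge1$, put $n=n_j-5$, and set
$$
\beta_j=\sum_{d=1}^3j^{sd}a_{j-d}+j^s\sum_{j-2\le l+l'\le j-1}a_la_{l'}+\sum_{\substack{l+l'=j\\ l,l'\ge1}}a_la_{l'}.
$$
In these sums, $n_{j-d}\le n$ and $n_l+n_{l'}\le n$. Each factor $\partial_y$ or $\partial_\tau-\nu$ costs at most $Cj^s$ and raises the norm index by at most one.

The equations $O_j=E_j=0$ therefore give
$$
|P_j^\circ|_{n+3}+\big|Q_j^\circ-[Q_j^\circ]_0\big|_{n+3}\le C\beta_j.
$$
The same bound holds for $B_j^e$ at $A=0$. By (10) and (16),
$$
|Q_j^\circ|_{n+4}\le Cj^{s-1}\beta_j.
$$
The function $F_j$ is formed from the first harmonics of $L_1P_j^\circ$, $L_2P_{j-1}$, $L_3P_{j-2}$, $XB_j^o$, and $k\partial_\theta B_{j+1}^o$ at $A=0$. Hence
$$
|F_j|_{n+4}\le Cj^s\beta_j.
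$$
Since $|\mathcal W_jf|_{n+5}\le Cj^{s-1}|f|_{n+4}$, (14) gives
$$
|\operatorname{Re}A|_{n+4}+|\operatorname{Im}A|_{n+5}\le Cj^{s-1}\beta_j.
$$
Finally, (13) yields
$$
a_j\le Cj^{2s-2}\beta_j=Cj^{1/3}\beta_j.
$$
In particular, every $a_j$ is finite.

Suppose the claimed bound holds for positive indices below $j$. Use $\frac13+sd\le\frac32d$ in the first sum of $\beta_j$, and $\sum_l\binom Nl^{-1}\le3$ in the second. The third has fewer than $j$ terms, each with $l!\,l'!\le(j-1)!$. We obtain
$$
a_j\le C_1\big(K^{-1}+j^{-1/6}\big)K^j(j!)^{3/2},
$$
with $C_1$ independent of $j$ and $K$. Choose $j_0$ with $C_1j_0^{-1/6}\le\frac12$. Then choose $K\ge2C_1$ so large that the claim holds for $j\le j_0$. This closes the induction. ∎

The only unbounded coefficient in the operators $L_d$ occurs through
$$
Z_j=(\partial_\tau-j-1-y\partial_y)[Q_j]_0.
$$
To control it, rewrite (10) as
$$
Z_j=\partial_y^2Z_{j-2}-\partial_y\big[S_0Q_j+S_1\partial_y^2Q_{j-2}+B_j^e\big]_0.
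$$
Since $2s<3$, Lemma 8, (15) and induction give
$$
|Z_j|_{n_j+1}\le C(j+1)^sK^j(j!)^{3/2}. \tag{17}
$$

### 4.4. Proof of Theorem 7

Put $t_N=N^{7/4}$, and let $Y_N$ be the sum of the terms $j\le N$ in (8). For $\tau\ge1$, a profile $f$ of degree at most $l$ represents a function satisfying
$$
\|f\|_{L^\infty_x}+t^{-1/2}\|f\|_{L^2_x}\le C\tau^l|f|_n.
$$
Set
$$
\vartheta_N=K(N+1)^{3/2}\frac{(\log t_{N+1})^2}{t_N},
$$
which tends to zero. For $t\in[t_N,t_{N+1}]$ and $1\le j\le N+1$,
$$
t^{-j}\tau^{2j}K^j(j!)^{3/2}\le\frac{K\tau^2}t\vartheta_N^{j-1}\le\vartheta_N^j.
$$
Summing over $j$, we obtain on this interval, uniformly for large $N$,
$$
\|Y_N-t^{-1/2}P_0\|\le Ct^{-1/2},\qquad
\|Y_N-t^{-1/2}P_0\|_{L^\infty}\le Ct^{-1}. \tag{18}
$$
In particular, $\|Y_N\|_{L^\infty}\le Ct^{-1/2}$.

Because $O_j=E_j=0$ for $j\le N$, the residual of $Y_N$ consists of $O(N^2)$ terms. Each is either linear in a profile of index at least $N-2$, or bilinear in profiles whose indices sum to at least $N-1$. The derivatives and the remaining powers of $t$ and $\tau$ cost only a fixed power of $N$. By Lemma 8 and (17), each term has $L^2$ norm at most $CN^C\vartheta_N^{N-2}$. The difference $Y_{N+1}-Y_N$ is bounded in the same way. Thus, for large $N$ and $t\in[t_N,t_{N+1}]$,
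$$
\|\mathcal LY_N+\partial_xB(Y_N,Y_N)\|_{L^2}+\|Y_{N+1}-Y_N\|\le e^{-N}. \tag{19}
$$

Define $Y=Y_N$ on $[t_N,t_{N+1})$. For a large integer $L$, solve (1) backwards from $U_L(t_L)=Y(t_L)$. The linear flow is unitary for $\|\cdot\|$, and
$$
\|\Lambda^{-1}\partial_xB(U,Z)\|\le C\|U\|_{L^\infty}\|Z\|. \tag{20}
$$
As long as $\|U_L-Y\|\le t^{-1/2}$, we therefore have on $(t_N,t_{N+1})$
$$
\Big|\frac d{dt}\|U_L-Y\|\Big|\le Ct^{-1/2}\|U_L-Y\|+Ce^{-N}.
$$
The jumps of $Y$ are bounded by (19). Since $\sqrt{t_j}=j^{7/8}$, Gronwall's inequality gives
$$
\|U_L(t)-Y(t)\|\le C\sum_{j\ge N}j\,e^{-j+Cj^{7/8}}\le e^{-N/2},\qquad t\in[t_N,t_{N+1}), \tag{21}
$$
for $N_0\le N<L$, where $N_0$ is large and independent of $L$. This improves the bootstrap assumption. Hence $U_L$ exists on $[t_{N_0},t_L]$ and satisfies (21) there.

On that interval, $U_L$ and $U_{L+1}$ are both $O(t^{-1/2})$ in $L^\infty$. At $t_L$ they differ by at most $e^{-L/2}$. By (20) and Gronwall's inequality,
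$$
\sup_{[t_{N_0},t_L]}\|U_{L+1}-U_L\|\le e^{-L/2+CL^{7/8}}.
$$
This is summable in $L$. Thus $U_L$ converges, locally uniformly in time, to a solution $U$ on $[t_{N_0},\infty)$ that also satisfies (21). Together with (18), this proves Theorem 7. ∎

## 5. Optimality

### Proof of Theorem 2(a)

Suppose first that $(\alpha,\gamma)\ne(1,1)$. By reflection and Lemma 4(iii), we may assume $\omega'(k_0)\in J$ for a regular $k_0$. Apply Theorem 7 with a nonzero $A_0$ supported in $I\cap J$. Such functions exist in every Gevrey class of order greater than one. Then $\|U(t)\|_{\mathbb R\setminus tJ}\to0$.

Since $\psi'=k>0$, the oscillatory terms in the squared norm vanish in the limit, and
$$
\lim_{t\to\infty}\|U(t)\|^2=4\int p_\alpha(k(y))\,p_\gamma(k(y))\,A_0(y)^2\,dy.
$$
Thus $U\ne0$. Replacing $A_0$ by a small multiple makes this limit as small as we wish. By energy conservation, $U$ is then global and $\|U(0)\|$ is arbitrarily small.

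If $\alpha=\gamma=1$, then $V=\{\pm1\}$. Let $Q(x)=\frac32\operatorname{sech}^2(x/2)$, so that $\Lambda Q=Q^2$. Substitution shows that
$$
U=\big(z(v-\tfrac z2),\,z\big)\,Q(x-vt)
$$
solves (1) whenever $(v-z)(v-\frac z2)=1$. As $z\to0$, the two admissible speeds tend to $\pm1$. ∎

### Proof of Theorem 2(b)

By Lemma 4(iv), we can take $\omega'(k_0)=0$. Choose $A_0$ small with $A_0(0)\ne0$. On $|x|<1$, the $x$ derivative of the phase in Theorem 7 tends uniformly to $k_0>0$, and the remainder is $O(t^{-1})$. Hence $\|U(t)\|^2_{(-1,1)}\ge c/t$ for large $t$, which is not integrable. ∎

### Proof of Theorem 2(c)

It suffices to find solitary waves of speed $v=1+\delta$ and norm comparable to $\delta^{3/4}$. We use the standard long-wave argument, as in Friesecke and Pego [8].

Write $U=\delta Z(\sqrt\delta(x-vt))$. Since $S^2=p^2\sigma^2$, the travelling wave equation is
$$
Z=\mathfrak m_\delta(-i\partial_x)B(Z,Z),\qquad
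\mathfrak m_\delta(\xi)=\delta\,\frac{vp+S}{p^2(v^2-\sigma^2)}\big(\sqrt\delta\,\xi\big).
$$
Lemma 4(ii) gives $|\mathfrak m_\delta(\xi)|\le C/(1+\xi^2)$. Put $\beta=2-\alpha-\gamma>0$. As $\delta\to0$, the symbols converge locally uniformly, and hence uniformly, to
$$
\mathfrak m_0(\xi)=\frac{\mathrm{Id}+S_0}{2+\beta\xi^2}.
$$
The limiting equation has the solution $Z_0=(z,z)$, where
$$
z=2\operatorname{sech}^2\big(x/\sqrt{2\beta}\big),\qquad 2z-\beta z''=\tfrac32z^2.
$$
Its linearization on even $H^1\times H^1$ functions is the identity minus a compact operator. A kernel element has the form $(f,f)$, with $2f-\beta f''=3zf$. Decaying solutions of this equation are multiples of the odd function $z'$, so the kernel is trivial.

The implicit function theorem gives solutions $Z_\delta\to Z_0$ in $H^1\times H^1$. The resulting waves have size $\varepsilon\asymp\delta^{3/4}$, and so travel at speed at least $1+c\varepsilon^{4/3}$. ∎

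### Proof of Corollary 3

Theorem 1 shows that statement 1 implies statements 2 and 3. Theorem 2(a) shows that statement 2 implies statement 1.

Suppose statement 3 holds and $v\in V$. Summing over spatial translates gives
$$
\int_0^\infty\|U(t)\|^2_{\{|x-vt|<R\}}dt\le C'R\,\|U(0)\|^2\qquad(R\ge1).
$$
Apply this to a sufficiently small solution from Theorem 2(a), with $J=(v-\delta,v+\delta)$. For some $T$, the integrand is at least $\frac18\|U(0)\|^2$ whenever $T\le t\le R/\delta$. Letting $R\to\infty$ gives $1/(8\delta)\le C'$, which is false for small $\delta$.

The criterion for $v=0$ is Lemma 4(i). ∎
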